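# Kernelization for Counting Problems: A Dichotomy and the Universality of Minimum Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A counting kernel shrinks an instance to a size bounded in a parameter $k$ while keeping the number of solutions recoverable. We determine when polynomial counting kernels exist for the deletion problems of constraint satisfaction, over all finite domains. If the underlying CSP is first-order definable, then counting minimum deletion sets of size at most $k$ has a polynomial kernel that preserves the count exactly. In every other case there is no polynomial kernel unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, and the problem is hard for all levels of the WK-hierarchy, which classifies problems by their Turing kernels. The hardness comes from minimum $(s,t)$-cuts. We show that a single count of minimum cuts of size $\mathrm{poly}(n)$ in an undirected graph determines the number of satisfying assignments of any constant-depth circuit with $n$ inputs. Consequently, the counting version of the WK-hierarchy collapses to its first level. For algorithms that handle weights arithmetically, we also exclude fully adaptive Turing kernels of size $2^{o(\sqrt k)}$ unless $\mathsf{VFPT}=\mathsf{VW}[1]$. The central gadget stores an arbitrary table with $2^p$ entries in a graph whose minimum cuts have only $O(p^2)$ edges.

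## 1 Introduction

**Background and motivation.** Kernelization is the study of polynomial-time preprocessing with a guarantee on the size of the output. Carrying it over to counting takes some care, because a small instance cannot have many solutions. Early proposals reduced counting to enumeration [Thu07] or to the evaluation of a weighted structure [KST18].

Two recent models stay closer to the classical notion. Jansen and van der Steenhoven [JS23] require an algorithm that either finds the count or returns a small instance with the same count. They obtain polynomial kernels for minimum feedback vertex sets and for minimum dominating sets in planar graphs. Lokshtanov, Misra, Saurabh, and Zehavi [LMSZ24] allow a polynomial-time step that recovers the original count from the reduced one. They obtain a polynomial kernel for counting vertex covers and polynomial compressions for planar $\mathcal F$-deletion.

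The broad question raised in [JS23] is which counting problems have polynomial kernels. The answer appears to differ from that for decision problems. It is shown in [LMSZ24] that counting minimum $(s,t)$-cuts of size $k$ has no polynomial compression, assuming a new conjecture about sums of #P-hard counts. That argument places many small instances in series. It therefore says nothing about *Turing kernels*, which may ask many small questions and can evaluate such a sum term by term.

Turing kernels lie beyond the reach of composition arguments [FS11, FG26]. The available evidence against them comes from the hierarchy
$$\mathsf{WK}[1]\subseteq\mathsf{MK}[2]\subseteq\mathsf{WK}[2]\subseteq\mathsf{MK}[3]\subseteq\cdots$$
of Hermelin, Kratsch, Sołtys, Wahlström, and Wu [HKS+15], who conjecture that $\mathsf{WK}[1]$-hard problems have no polynomial Turing kernels. Exact Cover parameterized by the universe size is complete for the first class, and CNF-SAT parameterized by the number of variables is complete for the second. The hierarchy is not known to collapse. The decision version of Directed Feedback Vertex Set was recently shown to have no polynomial compression under the usual assumption [KK26] and to be $\mathsf{WK}[1]$-hard [DFVS26].

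**Our results.** Fix a finite set $\Gamma$ of relations over a finite domain. Given an instance of $\mathrm{CSP}(\Gamma)$, we may delete constraints, or we may delete variables, to make it satisfiable. In either version, let $\#\mathrm{minDel}_\Gamma(I,k)$ be the number of minimum deletion sets of $I$ if they have size at most $k$, and $0$ otherwise. This family contains the counting versions of Vertex Cover, $d$-Hitting Set, Odd Cycle Transversal, Edge Bipartization, and Almost 2-SAT.

The language $\Gamma$ has *finite duality* if, for some constant $d$, every unsatisfiable instance contains an unsatisfiable set of at most $d$ constraints. This property is equivalent to first-order definability of $\mathrm{CSP}(\Gamma)$ [Ats08], and it is decidable [LLT07].

**Theorem 1.1.** *For every $\Gamma$, and for both versions of $\#\mathrm{minDel}_\Gamma$, the following holds.*

- *If $\Gamma$ has finite duality, then a polynomial-time algorithm maps $(I,k)$ to an instance $I'$ of size $k^{O(1)}$ with $\#\mathrm{minDel}_\Gamma(I',k)=\#\mathrm{minDel}_\Gamma(I,k)$.*
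- *Otherwise, $\#\mathrm{minDel}_\Gamma$ has no polynomial compression unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. It has no polynomial Turing compression unless every problem in every class $\mathsf{WK}[t]$ has one.*

The upper bound holds in the strict model of [JS23], and the first lower bound holds in the permissive model of [LMSZ24]. The hard side includes Odd Cycle Transversal and Almost 2-SAT, whose decision versions have randomized polynomial kernels [KW20].

Behind the dichotomy is a completeness theorem. Let #Min Cut be the problem of counting minimum $(s,t)$-edge cuts in an undirected graph, parameterized by their size. Let $\#\mathrm{SAT}_t$ be the problem of counting satisfying assignments of depth-$t$ circuits, parameterized by the number of inputs. The circuits may be of any size, and they may use NOR gates and $\mathrm{MOD}_p$ gates for primes $p\le t$, all of unbounded fan-in.

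**Theorem 1.2.** *The following problems are equivalent under polynomial parameter transformations:*

- *#Min Cut,*
- *counting $k$-cliques in an $n$-vertex graph, with parameter $k\log n$,*
- *#Exact Cover, parameterized by the universe size,*
- *#CNF-SAT, parameterized by the number of variables,*
- *$\#\mathrm{SAT}_t$, for any fixed $t\ge3$.*

*In particular, $\#\mathsf{WK}[1]=\#\mathsf{MK}[2]=\#\mathsf{WK}[2]=\cdots$, and #Min Cut is complete for this class.*

Thus a problem whose decision version is solved by one flow computation is, as a counting problem, hard for the entire hierarchy.

Our last result bases the absence of Turing kernels on circuit complexity. Give each vertex, edge, set, or constraint a weight, and count a solution with the product of its weights. An *arithmetic Turing kernel* may use field operations and arbitrary tests on the weights, and it may make polynomially many adaptive queries. Its size is the number of values in one query. The hypothesis $\mathsf{VFPT}\ne\mathsf{VW}[1]$ is the algebraic counterpart of $\mathsf{FPT}\ne\mathsf W[1]$ [BE19].

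**Theorem 1.3.** *Assume $\mathsf{VFPT}\ne\mathsf{VW}[1]$. Then weighted #Exact Cover has no arithmetic Turing kernel of size $2^{o(k)}$. There is none of size $2^{o(\sqrt k)}$ for the weighted versions of #Min Cut, of counting minimum directed feedback vertex sets, or of $\#\mathrm{minDel}_\Gamma$ when $\Gamma$ lacks finite duality.*

The first bound is tight up to the constant in the exponent, since an instance has at most $2^k$ sets. A recently announced circuit lower bound [NW26] would make the theorem unconditional (Remark 6.4). The theorem does not settle the conjecture of [HKS+15] for algorithms that work on individual bits.

All three results pass through sums of products of explicitly listed tables. To store a table in a cut problem, we put the graphs for its two halves in series and connect both to one set of ports. The connection distorts each half by an invertible linear map, which we cancel in advance, as in holographic algorithms [Val08]. To express a circuit by tables, we follow the proofs of Toda's theorem and its extensions [Tod91, BT94, GKR+95], with tables in the role of an oracle. To simulate cuts in an arbitrary CSP, we use a characterization of finite duality by Larose, Loten, and Tardif [LLT07]. Larose and Tesson [LT09] showed that languages without finite duality are hard for logarithmic space; we need a simulation that also preserves every minimum cut.

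**Organization.** Section 2 fixes terminology. Section 3 encodes tables by minimum cuts, and Section 4 proves Theorem 1.2. The dichotomy is proved in Section 5 and the arithmetic lower bounds in Section 6. Section 7 lists open problems.

## 2 Preliminaries

We write $[\varphi]$ for the $0/1$ truth value of $\varphi$. Graphs may have parallel edges, and logarithms have base two.

### 2.1 Kernels and reductions

A parameterized counting problem is an integer-valued function $P(I,k)$. A *polynomial Turing compression* computes $P$ in polynomial time using queries of length $k^{O(1)}$ to a fixed function whose values have polynomial length. With at most one query it is a *polynomial compression*. If the queried function is $P$ itself, we speak of a *(Turing) kernel*.

We write $P\le Q$ if $P$ can be computed in polynomial time with at most one query to $Q$, of parameter $k^{O(1)}$. These are the *polynomial parameter transformations* for counting problems. They compose, and they transfer both kinds of compression from $Q$ to $P$.

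The class $\mathsf{MK}[t]$ is defined by satisfiability of certain constant-depth formulas with $n$ variables, with parameter $n$. The class $\mathsf{WK}[t]$ is defined by satisfiability of the same formulas with exactly $k$ true variables, with parameter $k\log n$ [HKS+15]. These formulas include all 2-CNF formulas for $t\ge1$ and all CNF formulas for $t\ge2$. We let $\#\mathsf{MK}[t]$ and $\#\mathsf{WK}[t]$ be the closures under $\le$ of the counting versions of the defining problems.

**Theorem 2.1** ([DvM14])**.** *If CNF-SAT parameterized by the number of variables has a polynomial compression in the above sense, then $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.*

### 2.2 Table sums

A *table* of arity $p$ is a function on $\{0,1\}^p$ given by its $2^p$ entries. A *table sum* has the form
$$\sum_{z\in\{0,1\}^n}\ \prod_{i=1}^r T_i(z_{J_i}),$$
where $J_i$ lists $p_i\ge1$ distinct variables and every variable occurs in some list. These conventions lose no generality: we can restrict a table to a diagonal or add a unary table. The *length* of the sum is $\lambda=\sum_i p_i$, and its *size* is $N=\sum_i2^{p_i}$.

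The problem #Table Sum asks for the value of a table sum with integer entries. Its parameter is $\lambda+\beta$, where $\beta$ is the largest bit length of an entry.

### 2.3 Networks

A *network of width* $k\ge1$ is an acyclic digraph with a unique source $s$ and a unique sink $t$, in which $s$ has out-degree $k$ and every other vertex except $t$ has equal in- and out-degree. An *ideal* is a vertex set $S$ that contains $s$, avoids $t$, and is entered by no arc. We write $\delta(S)$ for the set of arcs leaving $S$.

**Observation 2.2.** *For a set $X$ of at most $k$ arcs in a network of width $k$, the following are equivalent:*

1. *$X=\delta(S)$ for an ideal $S$;*
2. *$X$ separates $s$ from $t$ in the underlying undirected graph;*
3. *$X$ meets every directed $s$–$t$ path.*

*In this case $|X|=k$, and $X$ determines $S$.*

*Proof.* The implications (1)⇒(2)⇒(3) are immediate. For any set that contains $s$ and avoids $t$, the number of leaving arcs is $k$ plus the number of entering arcs. Assume (3), and let $S$ be the set reachable from $s$ without using $X$. Then $\delta(S)\subseteq X$, so no arc enters $S$, and $X=\delta(S)$ has size $k$. Finally, every vertex of an ideal is reachable from $s$ inside that ideal, so $X$ determines it. ∎

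Let #Ideals be the problem of counting the ideals of a network, parameterized by the width. By Observation 2.2, #Ideals $\le$ #Min Cut. Subdividing every arc makes the graph simple and multiplies the count by $2^k$.

If the arcs have weights $w_e$, the *weight of an ideal* $S$ is $\prod_{e\in\delta(S)}w_e$. The *value* of the network is the total weight of its ideals.

### 2.4 Constraint satisfaction

An instance of $\mathrm{CSP}(\Gamma)$ over the domain $D$ consists of variables and a multiset of constraints $R(u_1,\dots,u_r)$ with $R\in\Gamma$. The *items* of an instance are its constraints or its variables, depending on the version of the deletion problem. Deleting a variable also deletes the constraints containing it.

The language is a *core* if every map $D\to D$ that preserves all its relations is an automorphism. Restricting $\Gamma$ to a smallest image of a relation-preserving map gives a core with the same satisfiable instances.

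Let $Q$ be the instance with variable set $D^2$ that has the constraint $R((a_1,b_1),\dots,(a_r,b_r))$ for every $R\in\Gamma$ and all $a,b\in R$. The projections $\pi_1,\pi_2\colon D^2\to D$ are solutions of $Q$. For $f,g\colon D^2\to D$, write $f\sim g$ if
$$(h_1(u_1),\dots,h_r(u_r))\in R$$
for every constraint $R(u_1,\dots,u_r)$ of $Q$ and every choice $h_1,\dots,h_r\in\{f,g\}$. This is a reflexive and symmetric relation on the solutions of $Q$.

**Theorem 2.3** ([LLT07])**.** *A core $\Gamma$ has finite duality if and only if $\pi_1$ and $\pi_2$ are joined by a $\sim$-path.*

## 3 Counting minimum cuts

In this section we reduce table sums to #Ideals. We first construct weighted networks and then remove the weights.

A *$p$-gadget* is a weighted network with distinct vertices $v_1,\dots,v_p\notin\{s,t\}$, its *ports*, such that no directed path joins two different ports. Its *signature* maps $z\in\{0,1\}^p$ to the total weight of the ideals $S$ with $[v_j\in S]=z_j$ for all $j$.

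**Lemma 3.1.** *Let*
$$f(z)=\sum_{a=1}^{2^\ell}\ \prod_{j=1}^p\varphi_{a,j}(z_j),$$
*with values in a commutative ring. Then $f$ is the signature of a $p$-gadget of width $p(2\ell+1)$ with $O(p2^\ell)$ arcs. Every weight is $1$ or an integer linear combination of some pair $\varphi_{a,j}(0),\varphi_{a,j}(1)$.*

*Proof.* We use induction on $\ell$. For $\ell=0$, take $p$ paths $s\to v_j\to t$ whose two arcs have weights $\varphi_{1,j}(0)$ and $\varphi_{1,j}(1)$, in this order.

For $\ell>0$, write $f=f'+f''$, where each part has $2^{\ell-1}$ terms. The matrices
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad B=\begin{pmatrix}1&1\\1&2\end{pmatrix},$$
indexed by $\{0,1\}$, have integer inverses. Put $g'=(A^{-1})^{\otimes p}f'$ and $g''=(B^{-1})^{\otimes p}f''$. These maps act separately on each factor $\varphi_{a,j}$, so $g'$ and $g''$ are again sums of $2^{\ell-1}$ products. Let $H'$ and $H''$ be gadgets for them, with ports $y'_j$ and $y''_j$.

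Identify the sink of $H'$ with the source of $H''$, and call this vertex $c$. Let $s$ be the source of $H'$ and $t$ the sink of $H''$. For each $j$, add vertices $a_j,v_j,b_j$ and the following two paths, made of new arcs of weight $1$:
$$s\to a_j\to v_j\to b_j\to t,\qquad s\to a_j\to y'_j\to c\to y''_j\to b_j\to t.$$

Degrees remain balanced, and the width grows by $2p$. The result is acyclic: after $s$, list the $a_j$, the inner vertices of $H'$, then $c$, the inner vertices of $H''$, the $v_j$, the $b_j$, and $t$. The only vertices reachable from $v_j$ are $b_j$ and $t$, so the $v_j$ are valid ports. We added $10p$ arcs, which gives $O(p2^\ell)$ arcs in total.

To compute the signature, fix $z$ and distinguish two kinds of ideals $S$.

**Case $c\notin S$.** All vertices of $H''$ and all $b_j$ lie outside $S$. The set $S$ restricts to an ideal of $H'$, with some port pattern $y$. The vertex $a_j$ must belong to $S$ if $z_j=1$ or $y_j=1$, and it is free otherwise. Thus it has $A(z_j,y_j)$ choices, independently for each $j$. These ideals contribute $(A^{\otimes p}g')(z)=f'(z)$.

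**Case $c\in S$.** All vertices of $H'$ and all $a_j$ lie inside $S$. The set $S$ restricts to an ideal of $H''$, with some port pattern $y$. The vertex $b_j$ is free if $z_j=y_j=1$, and it lies outside $S$ otherwise. Thus it has $B(z_j,y_j)$ choices. These ideals contribute $(B^{\otimes p}g'')(z)=f''(z)$.

The signature is therefore $f'+f''=f$. ∎

**Lemma 3.2.** *A table sum of length $\lambda$ and size $N$ can be converted in polynomial time into a weighted network with the same value, width at most $3\lambda^2$, and $O(\lambda N)$ arcs. Every weight is an integer or an integer multiple of a table entry.*

*Proof.* A table of arity $p$ satisfies $T(z)=\sum_a T(a)\prod_j[z_j=a_j]$. Absorb $T(a)$ into the first factor and apply Lemma 3.1 with $\ell=p$.

Take one such gadget for each table. Identify all sources, all sinks, and all ports that represent the same variable. A directed cycle would contain a nontrivial directed walk between ports inside one gadget, so the result is acyclic. Its ideals are exactly the tuples of ideals of the gadgets that agree on shared ports, and their weights multiply. Hence its value is the table sum. Its width is $\sum_i p_i(2p_i+1)\le3\lambda^2$. ∎

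The next step represents weights in binary by increasing the parameter, in the spirit of the gadgets in [JS23, LMSZ24].

**Lemma 3.3.** #Table Sum $\le$ #Ideals.

*Proof.* The value of the table sum has absolute value at most $2^{\lambda(\beta+1)}$. It is therefore determined by its residue modulo $2^W$, where $W=\lambda(\beta+1)+2$. Apply Lemma 3.2 and replace each weight by the congruent number in $\{1,\dots,2^W\}$.

For $0\le i\le W$, an *$i$-bundle* consists of $W$ parallel directed paths, of which $i$ have two arcs and the others have one. It is a network with $2^i$ ideals. Replace each arc $(u,v)$ of weight $\omega$ by bundles in series, one $i$-bundle for each power $2^i$ in the binary expansion of $\omega$.

The result is an unweighted network of width at most $3\lambda^2W$, and each of its ideals restricts to an old ideal. Given an old ideal $S$, the replacement of $(u,v)$ can be completed in $\omega$ ways if $(u,v)\in\delta(S)$, and in one way otherwise. So the number of ideals is congruent to the table sum modulo $2^W$. ∎

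## 4 Counting satisfying assignments

We now reduce constant-depth circuits to table sums. It is convenient to allow nested sums first.

An *expression* is a rooted tree whose leaves are constants or tables applied to Boolean variables. Its inner nodes are binary additions, binary multiplications, and sums $\sum_{y\in\{0,1\}}$. Every variable is bound by exactly one such sum. The *length* of an expression is its number of nodes plus the total arity of its leaves. The following normal form is an instance of standard arithmetization [BF91].

**Lemma 4.1.** *An expression of length $\lambda$ can be converted in polynomial time into a table sum of length $O(\lambda)$ with the same value. The only new entries are $0$ and $1$.*

*Proof.* Give each node $\nu$ a Boolean variable $a_\nu$, and write $\nu',\nu''$ for its children. Associate one factor with $\nu$:

- $[a_\nu=a_{\nu'}=a_{\nu''}]$ for a multiplication;
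- $[a_\nu=a_{\nu'}+a_{\nu''}]$ for an addition;
- $[a_\nu=a_{\nu'}\text{ and }y\le a_\nu]$ for a sum over $y$;
- $1-a_\nu+a_\nu T(y)$ for a leaf $T(y)$.

Fix $a_\nu$ and the variables bound above $\nu$. Multiply the factors in the subtree of $\nu$ and sum over its remaining variables. By induction, the result is the value of $\nu$ if $a_\nu=1$, and it is $1$ if $a_\nu=0$. Adding the factor $[a_{\mathrm{root}}=1]$ finishes the construction. ∎

We will remove the layers of a circuit one at a time. Each layer is described modulo a prime by a short expression [Raz87], and a modulus-amplifying polynomial [Tod91, BT94] makes this description precise enough for counting.

**Lemma 4.2.** *For every fixed $t$, we have $\#\mathrm{SAT}_t\le$* #Table Sum.

*Proof.* Let the circuit have $n$ inputs and $m$ gates, inputs included. If $m>2^n$, exhaustive search takes polynomial time. So assume $m\le2^n$. Number the gates $0,\dots,m-1$, and encode them by strings of $\ell=\lceil\log m\rceil+1$ bits.

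Group the gates by depth and type into sets $V_0,\dots,V_q$, where $q=O(1)$ and $V_0$ contains the inputs. All gates in $V_j$ have the same type and read only earlier groups. For an assignment $x$, let $v_j(g)$ be the value of $g$ if $g\in V_0\cup\dots\cup V_j$, and $0$ otherwise. Let $W(g,h)=[h\text{ is an input of }g]$.

A *$j$-expression* may additionally have leaves $v_j(g)$, where $g$ is a tuple of $\ell$ variables. All these leaves must lie in the scope of the sum over $x$. We only use constants and table entries of absolute value at most $3$, and tables of arity at most $3\ell$. Such tables have size $O(m^3)$. The desired count is the value of the $q$-expression
$$E_q=\sum_x\sum_g[g\text{ is the output gate}]\cdot v_q(g).$$

**Claim 4.3.** *Let $j\ge1$. From a $j$-expression $E_j$ of length $\lambda$ we can construct a $(j-1)$-expression $E_{j-1}$ of length $(\lambda+n)^{O(1)}$ whose value determines that of $E_j$. Construction and recovery take time $(\lambda+m)^{O(1)}$.*

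*Proof.* Put $M=4^\lambda$. By induction on the tree, $|E_j|\le M$. This bound persists if the leaves $v_j(g)$ are given arbitrary values in $\{0,1\}$.

If $b\in\{0,1\}$ and $y\equiv b\pmod{p^e}$, then $y^2(3-2y)\equiv b\pmod{p^{2e}}$. Iterating this map $\lceil\log L\rceil$ times gives a formula $\Phi_L$ of length $O(L^2)$ such that
$$y\equiv b\pmod p\quad\Longrightarrow\quad\Phi_L(y)\equiv b\pmod{p^L}.\tag{1}$$

**Case: $V_j$ consists of $\mathrm{MOD}_p$ gates.** Such a gate outputs $1$ exactly when its number of true inputs is divisible by $p$. By Fermat's theorem, $v_j(g)$ is congruent modulo $p$ to
$$F(g)=v_{j-1}(g)+[g\in V_j]\Big(1-\Big(\sum_hW(g,h)\,v_{j-1}(h)\Big)^{p-1}\Big).$$
Choose $L=O(\lambda)$ with $p^L>2M$. Obtain $E_{j-1}$ by replacing each leaf $v_j(g)$ with $\Phi_L(F(g))$, using fresh bound variables in each copy. By (1), $E_{j-1}\equiv E_j\pmod{p^L}$, which determines $E_j$.

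**Case: $V_j$ consists of NOR gates.** We use the small-bias construction of [AGHP92]. For $\tau=(\alpha,\gamma)\in\mathbb F_{2^\ell}^2$, let $R(\tau,h)\in\{0,1\}$ be the inner product modulo $2$ of the bit vectors of $\alpha^h$ and $\gamma$.

Let $H$ be a nonempty set of gates. The polynomial $\sum_{h\in H}\alpha^h$ is nonzero and has degree less than $m\le2^{\ell-1}$. Hence $\sum_{h\in H}R(\tau,h)$ is odd for at least a quarter of all $\tau$.

For a seed $\sigma=(\tau_1,\dots,\tau_K)$, define
$$F_\sigma(g)=v_{j-1}(g)+[g\in V_j]\prod_{i=1}^K\Big(1-\sum_hR(\tau_i,h)\,W(g,h)\,v_{j-1}(h)\Big).$$
If $g\in V_j$ has no true input, the product equals $1$. Otherwise it is even for all but a $(3/4)^K$ fraction of the seeds. Call $\sigma$ *good* if $F_\sigma(g)\equiv v_j(g)\pmod2$ for all $x$ and $g$. Choose $K=O(n+\lambda)$ with $2^nm(3/4)^K<1/(4M)$. Then fewer than a $1/(4M)$ fraction of the seeds are bad.

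Let $e_\sigma$ be the value of $E_j$ when each leaf $v_j(g)$ is given the value $F_\sigma(g)\bmod2$. We always have $|e_\sigma|\le M$, and $e_\sigma=E_j$ for good seeds. So the average of $e_\sigma$ over the $2^{2\ell K}$ seeds differs from $E_j$ by less than $1/2$.

Choose $L=O(\lambda+\ell K)$ with $2^L>2M\cdot2^{2\ell K}$. Obtain $E_{j-1}$ by replacing each leaf $v_j(g)$ with $\Phi_L(F_\sigma(g))$ and summing over $\sigma$ at the root. Every integer is congruent to $0$ or $1$ modulo $2$, so (1) applies to bad seeds too. Therefore
$$E_{j-1}\equiv\sum_\sigma e_\sigma\pmod{2^L}.$$
By the choice of $L$, this residue determines $\sum_\sigma e_\sigma$. Dividing by the number of seeds and rounding gives $E_j$. ◁

Apply the claim $q$ times. In $E_0$, replace each leaf $v_0(g)$ by the $n$-term sum $\sum_i[g\text{ is input }i]\,x_i$. The result is an ordinary expression of length $n^{O(1)}$, and Lemma 4.1 turns it into the required query. ∎

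**Lemma 4.4.** *A table sum of length $\lambda$ and size $N$ equals the total weight of the exact covers of a weighted set system with at most $4\lambda$ elements and $O(N)$ sets. Each weight is $1$ or a table entry.*

*Proof.* Create an element for each table $i$ and for each variable $v$. For each argument position $j$ of table $i$, create elements $(i,j,0)$ and $(i,j,1)$. Add the following sets.

- For each row $a$ of table $i$, the set $\{i\}\cup\{(i,j,a_j):1\le j\le p_i\}$, with weight $T_i(a)$.
- For each variable $v$ and bit $b$, the set $\{v\}\cup\{(i,j,1-b):v\text{ is argument }j\text{ of }T_i\}$, with weight $1$.

An exact cover selects one row per table and one bit per variable. The elements $(i,j,0)$ and $(i,j,1)$ are each covered once precisely when the row and the bit agree at that position. ∎

*Proof of Theorem 1.2.* For $t\ge3$, Lemmas 4.2 and 3.3 give
$$\#\text{CNF-SAT}\le\#\mathrm{SAT}_t\le\#\text{Table Sum}\le\#\text{Ideals}\le\#\text{Min Cut}.$$
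We close the cycle in three steps.

*From cuts to cliques.* Let the minimum cut size be $k\ge1$, and let the graph have $m$ edges. Minimum cuts can be counted in time $2^{O(k^2)}m^{O(1)}$ [BMRT19], so we may assume $\log m\le k^2$.

Fix edge-disjoint $s$–$t$ paths $P_1,\dots,P_k$. In the residual digraph, their edges point backwards and all other edges point both ways. A set that contains $s$ and avoids $t$ defines a minimum cut exactly when no residual arc leaves it [PQ80]. Every minimum cut has one edge on each path.

Choose an edge $u_iv_i$ on each $P_i$, with $u_i$ preceding $v_i$. These edges form a minimum cut if and only if no $v_j$ is reachable from any $u_i$ in the residual digraph. Necessity follows from the preceding criterion. For sufficiency, the set reachable from the $u_i$ contains $s$, avoids every $v_j$ and hence $t$, and is left by no residual arc.

This condition involves at most two chosen edges at a time. Thus the minimum cuts are the $k$-cliques of a $k$-partite graph on at most $m$ vertices, and $k\log m\le k^3$.

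*From cliques to exact covers.* Encode $k$ vertices $w_1,\dots,w_k$ in binary. For each $i<j$, use a $0/1$ table to test that $w_i<w_j$ and that the two are adjacent. This table sum has length $O(k^2\log n)$. Apply Lemma 4.4 and discard the sets of weight $0$.

*From exact covers to CNF formulas.* Over a universe of size $k$ there are at most $2^k$ sets. For each element, use at most $k$ variables to name a set containing it. Require any two named sets to be equal or disjoint. One clause for each forbidden name or pair of names gives a formula of polynomial size with at most $k^2$ variables. Its satisfying assignments correspond bijectively to the exact covers.

It remains to identify the classes. The defining problems of $\#\mathsf{MK}[t]$ are cases of $\#\mathrm{SAT}_{t'}$ for a constant $t'$. Those of $\#\mathsf{WK}[t]$ reduce to such cases: encode the indices of the $k$ true variables in increasing order, and express each original variable by a small DNF. Conversely, counting cliques lies in every $\#\mathsf{WK}[t]$, and #CNF-SAT lies in $\#\mathsf{MK}[t]$ for $t\ge2$. So all these classes equal the closure of #Min Cut. ∎

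## 5 Counting deletion sets

We begin with the positive side of the dichotomy. It uses the standard sunflower argument for preserving all small minimal hitting sets; compare [Dam06].

**Lemma 5.1.** *If $\Gamma$ has finite duality, then a polynomial-time algorithm finds a subinstance $I'$ of $I$ of size $k^{O(1)}$ with the same inclusion-minimal deletion sets of size at most $k$.*

*Proof.* For a set $F$ of items, let $I[F]$ be the subinstance they induce. By finite duality there is a constant $d$ such that the deletion sets of $I$ are exactly the hitting sets of
$$\mathcal F=\{F:|F|\le d\text{ and }I[F]\text{ is unsatisfiable}\}.$$

While more than $j!(k+1)^j$ sets have some size $j$, use the sunflower lemma to find $k+2$ of them that form a sunflower, and discard one. A set of size at most $k$ that hits the other $k+1$ must hit their common core, and therefore hits the discarded set. We end with a family $\mathcal F'$ of $O((k+1)^d)$ sets that has the same hitting sets of size at most $k$.

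Let $U=\bigcup\mathcal F'$ and $I'=I[U]$. In the variable version, also remove repeated constraints. Let $|X|\le k$. If $X$ is a deletion set of $I$, then $X\cap U$ is one of $I'$. If $X\cap U$ is a deletion set of $I'$, then it hits $\mathcal F'$, hence $\mathcal F$, and so it is a deletion set of $I$. The minimal deletion sets of size at most $k$ therefore coincide. ∎

For the negative side, each arc of a network is replaced by a constant-size instance with one deletable item. Only Theorem 2.3 is needed to find this instance.

**Lemma 5.2.** *Suppose $\Gamma$ does not have finite duality. Given a network of width $k$, we can construct in polynomial time an instance of $\mathrm{CSP}(\Gamma)$ with one distinguished item for each arc. Its deletion sets of size at most $k$ are exactly the sets of distinguished items corresponding to $\delta(S)$, for ideals $S$. This holds for both kinds of deletion.*

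*Proof.* Assume that $\Gamma$ is a core, and let $\mathcal S$ be the set of solutions of the instance $Q$ from Section 2.4. A *block* is a copy of the variable set $D^2$.

Let $G_0$ have a left, a middle, and a right block. Its constraints express $f\sim g$ and $g\sim h$ for the assignments $f,g,h$ to these blocks. In particular, each block carries the constraints of $Q$.

List as $e_1,\dots,e_q$ the variables of the middle block, or in the constraint version the constraints that involve those variables. Put $G_i=G_0-\{e_1,\dots,e_i\}$. Let $\rho_i\subseteq\mathcal S^2$ consist of the pairs of assignments to the left and right blocks that extend to a solution of $G_i$. These relations are reflexive, and
$$\rho_0\subseteq\rho_1\subseteq\dots\subseteq\rho_q=\mathcal S^2.$$

By Theorem 2.3, there is no $\rho_0$-walk from $\pi_1$ to $\pi_2$. Let $i\ge1$ be least such that there is a $\rho_i$-walk from $\pi_1$ to $\pi_2$. Call a step of a $\rho_i$-walk *costly* if it is not in $\rho_{i-1}$. Choose a walk
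$$\pi_1=f_0,f_1,\dots,f_n=\pi_2$$
with the minimum number $\mu\ge1$ of costly steps, and let $(f_j,f_{j+1})$ be its last costly step. All these choices depend only on $\Gamma$.

Build an instance $I$ as follows.

- Create a block for each vertex of the network. For each arc $(u,v)$, add a copy of $G_{i-1}$ with left block $u$ and right block $v$. Its copy of $e_i$ is the distinguished item of the arc.
- Add a chain of blocks following $f_0,\dots,f_j$ that ends in the block $s$. Join consecutive blocks by $G_i$ for a costly step, and by $G_{i-1}$ otherwise.
- Add a chain following $f_{j+1},\dots,f_n$ that starts in the block $t$ and uses copies of $G_{i-1}$.
- Create variables $c_a$ for $a\in D$. Identify the variable $(a,b)$ with $c_a$ in the first block of the first chain, and with $c_b$ in the last block of the second chain.

**Claim 5.3.** *Let $X$ be a set of at most $k$ arcs. Deleting their distinguished items makes $I$ satisfiable if and only if $X=\delta(S)$ for an ideal $S$.*

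*Proof.* Consider a solution after the deletion. The constraints of $Q$ in the first block show that the values of the $c_a$ define a relation-preserving map on $D$. Since $\Gamma$ is a core, we can compose the solution with the inverse of this map and assume $c_a=a$. The two extreme blocks then receive $\pi_1$ and $\pi_2$.

Suppose a directed $s$–$t$ path avoids $X$. Reading the assignments along the first chain, this path, and the second chain gives a $\rho_i$-walk from $\pi_1$ to $\pi_2$ with at most $\mu-1$ costly steps. This contradicts the choice of $\mu$. So $X$ meets every directed $s$–$t$ path, and Observation 2.2 applies.

Conversely, let $X=\delta(S)$. Assign $f_j$ to the blocks in $S$ and $f_{j+1}$ to the other blocks of the network. Assign the chains according to the chosen walk, and put $c_a=a$. An arc with both ends on the same side can be satisfied because $\rho_{i-1}$ is reflexive. An arc leaving $S$ has lost its distinguished item, and $(f_j,f_{j+1})\in\rho_i$. No arc enters $S$. ◁

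It remains to protect the other items. In the constraint version, repeat each undistinguished constraint $k+1$ times. In the variable version, take $k+1$ copies of $I$ and identify the copies of each distinguished variable.

A set of at most $k$ items is a deletion set of the resulting instance exactly when its distinguished part is a deletion set of $I$. Indeed, some copy of each protected constraint, or some copy of all protected variables, is untouched; conversely, one solution of $I$ serves all copies. By Claim 5.3, the distinguished part already has size $k$, so there are no other items in the set. ∎

*Proof of Theorem 1.1.* The first part is Lemma 5.1. If $\Gamma$ lacks finite duality, then Lemmas 4.2, 3.3, and 5.2 give
$$\#\mathrm{SAT}_t\le\#\text{Ideals}\le\#\mathrm{minDel}_\Gamma\qquad\text{for every }t.$$
A polynomial compression would give one for CNF-SAT, and Theorem 2.1 applies. A polynomial Turing compression would give one for every problem in every $\#\mathsf{WK}[t]$, and hence in every $\mathsf{WK}[t]$. ∎

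All solutions of size at most $k$ in Lemma 5.2 are minimum. The lower bounds therefore also apply to counting inclusion-minimal solutions of size $k$, and to counting all solutions of size $k$.

**Observation 5.4.** *The same lower bounds hold for counting minimum directed feedback vertex sets.*

*Proof.* Given a network, identify $t$ with $s$. Form the digraph whose vertices are the arcs, with an arc from $e$ to $e'$ whenever $e'$ starts where $e$ ends. A set meets all cycles of this digraph exactly when it meets all directed $s$–$t$ paths of the network. Now apply Observation 2.2. ∎

## 6 Counting with weights

For an instance $(I,k)$, give every item $e$ a weight $x_e$ and put
$$Z_{I,k}(x)=\sum_{X}\ \prod_{e\in X}x_e,$$
where $X$ ranges over the counted solutions. For the problems of Theorem 1.3, this polynomial has degree at most $k$.

**Definition 6.1.** An *arithmetic Turing kernel of size $h$* provides, for each $(I,k)$, a computation tree of depth $(|I|+k)^{O(1)}$ that outputs $Z_{I,k}(x)$ for all positive integer weights. A node may use the weights, complex constants, and values computed at its ancestors. It performs one of the following steps:

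- it applies $+$, $-$, $\times$, or $\div$ to two values, never dividing by zero;
- it branches two ways on an arbitrary predicate of $x$;
- it makes a *query*, which applies an arbitrary polynomial, attached to the node, to at most $h(k)$ values.

The tree may depend on $(I,k)$ in any way, so all combinatorial preprocessing is free. A query to a small weighted instance of any counting problem is a special case of the third step.

Lemma 5.1 gives such a kernel with one query. So does the feedback vertex set reduction of [JS23], which leaves $O(k^3)$ chains and $O(k^3)$ other vertices. One queries the weights of those vertices and the total weight of each chain, and multiplies the answer by the weights of the forced vertices.

Let $L(P)$ be the size of a smallest ordinary arithmetic circuit for $P$ over $\mathbb C$. The clique polynomials
$$K_{n,d}=\sum_{1\le v_1<\dots<v_d\le n}\ \prod_i y_{v_i}\prod_{i<j}x_{v_iv_j}$$
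are $\mathsf{VW}[1]$-complete [BE19]. Accordingly, $\mathsf{VFPT}\ne\mathsf{VW}[1]$ means that no constant $c$ satisfies $L(K_{n,d})=O_d(n^c)$ for all $d$.

We first remove branching and division, adapting Strassen's method [Str73]. An *$m$-query circuit* has gates for addition and multiplication, and gates that apply arbitrary polynomials to at most $m$ inputs.

**Lemma 6.2.** *If there is an arithmetic Turing kernel of size $h$, then $Z_{I,k}$ has a $(k+1)h(k)$-query circuit with $(|I|+k)^{O(1)}$ gates.*

*Proof.* The positive integer vectors are Zariski dense, and the tree has finitely many leaves. So the set $Y$ of vectors reaching some fixed leaf is dense. Read the path to that leaf as a computation with rational functions. By induction, each function is defined throughout $Y$ and there takes the value computed by the tree. The output agrees with $Z_{I,k}$ on $Y$, so it equals $Z_{I,k}$.

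Fix $a\in Y$ and expand every function as a power series in $x-a$. We compute its homogeneous parts of degrees $0,\dots,k$. An arithmetic operation costs $O((k+1)^2)$ gates. For a quotient $r=f/g$, use
$$r_j=\frac1{g_0}\Big(f_j-\sum_{i<j}r_i\,g_{j-i}\Big),$$
where $g_0=g(a)$ is a nonzero constant. For a query, each part of the answer is a polynomial in the at most $(k+1)h(k)$ parts of the arguments. Finally, $Z_{I,k}$ is the sum of the computed parts of the output. ∎

The next lemma removes the queries, however adaptive they are. Truncated Taylor expansions are a familiar tool in circuit complexity; a related use appears in [KS17].

**Lemma 6.3.** *If a polynomial $P$ of degree at most $D\ge1$ has an $m$-query circuit with $T$ gates, then $L(P)=O(D^2\,T\,(m+1)^D)$.*

*Proof.* Let $\mathfrak a$ be the ideal generated by the monomials of degree $D+1$. Suppose a query gate applies $G$ to polynomials $q=(q_1,\dots,q_m)$. Put $b=q(0)$, and let $\widetilde G$ be the Taylor polynomial of $G$ of order $D$ at $b$. No $q_i-b_i$ has a constant term, so $G(q)\equiv\widetilde G(q)\pmod{\mathfrak a}$.

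The polynomial $\widetilde G$ has at most $(m+1)^D$ monomials and an ordinary circuit of size $O((m+1)^D)$. Replace every query gate by such a circuit. By induction, each gate keeps its value modulo $\mathfrak a$. Extracting the homogeneous parts of degree at most $D$ recovers $P$ and multiplies the size by $O(D^2)$. ∎

*Proof of Theorem 1.3.* Suppose one of the problems has a kernel of the stated size $h$. We may assume that $h$ is nondecreasing.

Fix $d$. Encoding $v_1,\dots,v_d$ in binary writes $K_{n,d}$ as a table sum of length $\lambda=d^2\lceil\log n\rceil$ and size $O_d(n^2)$. Its entries are indeterminates or zero, and its degree is at most $D=d+\binom d2$.

For #Exact Cover, apply Lemma 4.4. For the other problems, apply Lemma 3.2, followed by Observation 2.2, Observation 5.4, or Lemma 5.2. We obtain an instance $(I,k)$ such that $K_{n,d}$ results from $Z_{I,k}$ by substituting integers and integer multiples of indeterminates. Its size is $O_d(n^{c_0})$, where $c_0$ does not depend on $d$. The parameter is $O_d(\log n)$ for #Exact Cover and $O_d(\log^2n)$ otherwise. In both cases
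$$m=(k+1)h(k)=n^{o(1)}\qquad\text{for fixed }d.$$

Apply Lemma 6.2 and then make the substitution, which is legitimate because the circuit has no divisions. This gives an $m$-query circuit for $K_{n,d}$ with $O_d(n^{c_1})$ gates, where $c_1$ does not depend on $d$. By Lemma 6.3,
$$L(K_{n,d})=O_d\big(n^{c_1}(m+1)^D\big)=O_d(n^{c_1+1}).$$
Hence $\mathsf{VFPT}=\mathsf{VW}[1]$. ∎

**Remark 6.4.** The preprint [NW26] announces a lower bound of $q^{(1/2-o(1))\sqrt d}$ on the circuit size of the Nisan–Wigderson polynomial $\sum_f\prod_{i=1}^dX_{i,f(\xi_i)}$. Here $f$ ranges over the polynomials of degree less than $d/2$ over $\mathbb F_q$, and the $\xi_i$ are distinct points. Checking the steps of Horner's rule by tables writes this polynomial as a table sum of length $O_d(\log q)$ and size $O_d(q^3)$. The proof above would therefore give it circuits of size $O_d(q^c)$ for one constant $c$. So Theorem 1.3 needs no hypothesis once the exponent of $q$, for fixed $d$, is known to be unbounded in $d$. None of our theorems relies on this preprint.

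## 7 Conclusion

For deletion problems of finite-domain CSPs, polynomial counting kernels are characterized by first-order definability, unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. Every other language simulates minimum cuts, and counting those cuts is complete for the collapsed counting hierarchy.

Feedback Vertex Set lies outside this classification, and it has a counting kernel despite having arbitrarily large obstructions [JS23]. Is there a dichotomy for a class of problems that contains both it and the finite-domain CSPs? In particular, does some MSO-definable deletion problem lack a polynomial counting kernel for a reason other than simulating #Min Cut?

Two quantitative questions remain. Lemma 3.1 spends width $O(p^2)$ on a table of arity $p$, and we do not know whether the resulting bound $2^{o(\sqrt k)}$ for #Min Cut can be improved. We also do not know whether Theorem 1.2 extends to circuits with threshold gates. Finally, it remains open to derive the conclusion of Theorem 1.3 for bit-level algorithms from a standard complexity assumption.
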